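\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{Reconstruction and enumeration of almost perfect nonlinear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of inequivalent almost perfect nonlinear (APN) functions is known to grow at least exponentially in even dimension. We approach the enumeration problem from above, by a method that reconstructs an APN function on $\F_2^n$ from its values on a few cosets of a subspace. We show that every almost bent function is determined by $2^{n/2+O(\sqrt n)}$ of its values. Hence there are at most $2^{2^{n/2+O(\sqrt n)}}$ such functions, where the classical restriction on the algebraic degree gives only $2^{\Theta(n2^n)}$. For plateaued APN functions in even dimension we prove the same statements with $3n/4$ in place of $n/2$. For crooked functions, which are conjectured to be quadratic, we obtain much more in odd dimension: their algebraic degree is at most $\log_2(n^2+n+1)$, and there are at most $2^{O(n^4)}$ of them.
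\end{abstract}

\section{Introduction}

Almost perfect nonlinear (APN) functions have the best possible resistance to differential cryptanalysis. In odd dimension the almost bent (AB) functions among them are also optimal against linear cryptanalysis \cite{CV}. AB functions give rise to uniformly packed codes and association schemes, and the more special crooked functions give distance-regular graphs and Preparata-like codes \cite{BF,CCZ,vDF}. A basic question about all these classes is how large they are.

Most work on this question concerns lower bounds. Kaspers and Zhou \cite{KZ} found $2^{n/2-o(n)}$ inequivalent APN functions on $\F_2^n$ for even $n$. G\"olo\u{g}lu and K\"olsch \cite{GK} posed the enumeration problem both within families and in total, and solved it for the biprojective families known at the time. They later constructed APN permutations in all odd dimensions divisible by three \cite{GK3}. Computer searches have produced millions of classes for $n=8$ \cite{millions}.

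Far less is known about upper bounds. An AB function has algebraic degree at most $(n+1)/2$ \cite{CCZ}, which leaves $2^{(1/2+o(1))n2^n}$ candidates. The bounds on the number of bent functions in \cite{Potapov} still have the shape $2^{c2^n}$. We know of no published bound of the form $2^{o(2^n)}$ for AB functions, or even for crooked functions. All known crooked functions are quadratic, and it is conjectured that there are no others. This has been proved for monomials and binomials \cite{Kyureghyan,BK}, but the general bounds on the degree that we know of are linear in $n$.

In this paper, we first develop a technique for reconstructing an APN function from a small part of its graph (Theorem~\ref{thm:reconstruct}). It shows that there are at most
\[
2^{2^{n/2+O(\sqrt n)}}\ \text{AB functions},\qquad
2^{2^{3n/4+O(\sqrt n)}}\ \text{plateaued APN functions}
\]
on $\F_2^n$ (Theorem~\ref{thm:count}). We then show that a crooked function in odd dimension has degree at most $\log_2(n^2+n+1)$ (Theorem~\ref{thm:degree}), and that there are at most $2^{O(n^4)}$ such functions (Theorem~\ref{thm:crookedcount}). For comparison, the number of all quadratic functions is $2^{\Theta(n^3)}$.

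The idea of counting structures by small subsets that determine them goes back to Kleitman and Winston \cite{KW}. It underlies the enumeration of Sidon sets in \cite{KLRS,ST}, and the graph of an APN function is a Sidon set in $\F_2^{2n}$. In that approach the sums of three points of the subset must cover most of the ambient group, which here takes about $2^{2n/3}$ points. We get below this size by using cosets of a subspace of dimension about $n/2$. Sums of three cosets then fall into a single coset and determine the function there, and this step can be repeated. The repetition resembles self-correction of linear functions \cite{BLR}. The choice of the subspace is a problem of linear hashing \cite{ADMPT}, and our bound on the degree of crooked functions adapts a standard argument for locally decodable codes \cite{KT}. The numbers of triple sums that we use were introduced in \cite{BCHK} and studied further in \cite{MT}, in order to bound the distance between APN functions.

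Our results fall short of a solution of the enumeration problem. We do not improve the lower bound of \cite{KZ}, and we do not prove that crooked functions are quadratic. For arbitrary APN functions we obtain the bound $2^{o(2^n)}$ only after setting aside an explicitly described exceptional class (Corollary~\ref{cor:all}).

Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:technique} introduces the technique, and Section~\ref{sec:plateaued} applies it to AB and plateaued functions. Section~\ref{sec:crooked} treats crooked functions.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge3$, $V=\F_2^n$ and $N=2^n$, and $e_1,\dots,e_n$ is the standard basis of $V$. For $F\colon V\to V$ and $a\in V$ put $D_aF(x)=F(x+a)+F(x)$. The function $F$ is \textbf{APN} if $D_aF$ is $2$-to-$1$ for every $a\ne0$. Equivalently, there are no four distinct points with sum zero whose images under $F$ also have sum zero.

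For $c,\alpha\in V$ let $W_c(\alpha)=\sum_{x\in V}(-1)^{c\cdot F(x)+\alpha\cdot x}$. We call $F$ \textbf{plateaued} if for every $c$ there is an integer $k_c$ such that $W_c(\alpha)^2\in\{0,2^{n+k_c}\}$ for all $\alpha$. Then $k_0=n$, $k_c\ge0$ and $k_c\equiv n\pmod2$. The component $c\cdot F$ is \textbf{bent} if $k_c=0$. The function $F$ is \textbf{almost bent} if it is plateaued with $k_c=1$ for all $c\neq0$. AB functions exist only for odd $n$, and they are APN \cite{CV}.

We call $F$ \textbf{crooked} if the image of $D_aF$ is an affine hyperplane for every $a\ne0$. This is the definition of \cite{Kyureghyan}, which includes that of \cite{BF}. Crooked functions are APN, and quadratic APN functions are crooked.

\begin{definition}
Let $\cC$ be a class of functions $V\to V$. A set $X\subseteq V$ \emph{determines} $F\in\cC$ \emph{in} $\cC$ if $F$ is the only member of $\cC$ that agrees with $F$ on $X$.
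\end{definition}

\begin{lemma}\label{lem:count}
Let $s\ge1$. If every member of $\cC$ is determined in $\cC$ by a set of size at most $s$, then $|\cC|\le2^{2ns}$.
\end{lemma}

\begin{proof}
Assign to $F$ a sequence of $\lfloor s\rfloor$ points of its graph that includes all $(x,F(x))$ with $x$ in a determining set. Distinct members of $\cC$ receive distinct sequences.
\end{proof}

\subsection{Triple sums}

Let $F$ be APN. For $z\in V$ and $w\ne F(z)$ define
\[
T_F(z,w)=\{(x,y)\in V^2 : F(x)+F(y)+F(x+y+z)=w\}.
\]
The number $|T_F(z,w)|/6$ is called the exclude multiplicity of $(z,w)$ in \cite{MT}.

\begin{lemma}\label{lem:triples}
Let $F$ be APN and $w\ne F(z)$.
\begin{enumerate}[(a)]
\item Each of the three maps sending $(x,y)$ to $x$, to $y$ and to $x+y$ is at most $2$-to-$1$ on $T_F(z,w)$. In particular $|T_F(z,w)|\le2N$.
\item If $G$ is APN with $G(z)=w$ and $(x,y)\in T_F(z,w)$, then $G$ differs from $F$ in at least one of the points $x$, $y$, $x+y+z$.
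\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,y)\in T_F(z,w)$. The points $x,y,z,x+y+z$ have sum zero. If two of them were equal, the other two would be equal as well, and we would get $w=F(z)$. So they are distinct, and (b) follows from the APN property of $G$.

For fixed $x$, the point $y$ solves $D_{x+z}F(y)=w+F(x)$ with $x+z\neq0$, which has at most two solutions. The case of fixed $y$ is symmetric. For fixed $x+y=a\ne0$, the point $x$ solves $D_aF(x)=w+F(a+z)$. This proves (a).
\end{proof}

For fixed $z$, exactly $3N-2$ pairs $(x,y)$ satisfy $F(x)+F(y)+F(x+y+z)=F(z)$, namely those with $x=z$, $y=z$ or $x=y$. The average of $|T_F(z,w)|$ over $w\neq F(z)$ is therefore $N-2$.

\begin{definition}
Let $\mu$ be a positive integer. An input $z$ is \emph{$\mu$-weak} for $F$ if $|T_F(z,w)|<\mu$ for some $w\ne F(z)$. The set of $\mu$-weak inputs is denoted by $Z_\mu(F)$.
\end{definition}

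Table~\ref{table} lists our bounds. They count functions, so they also bound the number of CCZ-equivalence classes.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Class} & \textbf{Determining set} & $\log_2$ \textbf{of count} & \textbf{Proved in}\\
\hline
Plateaued APN, $n$ even & $O(n^22^{3n/4+4\sqrt n})$ & $O(n^32^{3n/4+4\sqrt n})$ & Thm.~\ref{thm:count}\\
\hline
Almost bent & $O(n^22^{n/2+4\sqrt n})$ & $O(n^32^{n/2+4\sqrt n})$ & Thm.~\ref{thm:count}\\
\hline
Crooked, $n$ odd & $O(n^3)$ & $O(n^4)$ & Thm.~\ref{thm:crookedcount}\\
\hline
\end{tabular}
\caption{Upper bounds for classes of APN functions on $\F_2^n$}\label{table}
\end{table}

\section{A technique to reconstruct APN functions}\label{sec:technique}

By Lemma~\ref{lem:triples}(b), a wrong value $w$ at $z$ is ruled out as soon as $F$ is known at the three points given by one pair in $T_F(z,w)$. We will construct a small set $S$ such that any three translates $\alpha+S$, $\beta+S$, $\gamma+S$ rule out all wrong values at $\alpha+\beta+\gamma$, unless this input is weak. The set $S$ will be a union of few cosets of a subspace, so that $S+S$ is small too.

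\begin{notation}\label{notation}
The following notation is used in this section.
\begin{itemize}
\item $F$ is an APN function with $Z_\mu(F)\ne V$. In particular $\mu\le2N$.
\item $j=\lceil2\sqrt n\,\rceil$ and $\lambda=2^{\sqrt n}$, so that $\lambda^j\ge N^2$. We assume $\mu\ge4^j$.
\item For each $z\notin Z_\mu(F)$ and each $w\ne F(z)$ we fix a subset of $T_F(z,w)$ of size exactly $\mu$. These subsets form a family $\cT$ with $|\cT|<N^2$.
\item $k$ is the least integer with $4^{k-n}\mu\ge4^j$, and $p=2^{k-n}$. Then $0\le k\le n$ and
\begin{equation}\label{eq:k}
p^2\mu\ge4^j,\qquad 2^k<\frac{2^{j+1}N}{\sqrt\mu}<\frac{4\lambda^2N}{\sqrt\mu}.
\end{equation}
\end{itemize}
\end{notation}

\subsection{Choosing a subspace}

We need one subspace that works for all members of $\cT$ at once. A second moment estimate is too weak for this, so we use the moment of order $j$.

\begin{lemma}\label{lem:subspace}
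There is a subspace $U\le V$ of dimension $k$ such that every $T\in\cT$ meets at least a proportion $1/(3\lambda)$ of the cosets of $U\times U$ in $V^2$.
\end{lemma}

\begin{proof}
Choose $U$ uniformly at random among the subspaces of dimension $k$. A fixed subspace $E$ of dimension $e\le k$ lies in $U$ with probability
\[
\prod_{i=0}^{e-1}\frac{2^k-2^i}{2^n-2^i}\le p^e,
\]
and the bound $p^e$ holds trivially for $e>k$. Fix $T\in\cT$ and let
\[
Y=\bigl|\{(t,t')\in T^2 : t+t'\in U\times U\}\bigr|.
\]
Given pairs $(t_1,t_1'),\dots,(t_j,t_j')$ in $T^2$, let $E_i\le V$ be spanned by the $2i$ coordinates of $t_1+t_1',\dots,t_i+t_i'$, with $E_0=\{0\}$. Then
\begin{equation}\label{eq:moment}
\mathbb E[Y^j]\le\sum p^{\dim E_j},
\end{equation}
where the sum runs over all choices of the $j$ pairs.

Suppose that the first $i<j$ pairs have been chosen, so that $|E_i|\le4^{j-1}$. Write $t_{i+1}+t_{i+1}'=(d,d')$. There are at most $\mu^2$ choices of the next pair for which $\dim E_{i+1}=\dim E_i+2$. For all other choices, one of $d$, $d'$, $d+d'$ lies in $E_i$. If we fix which one it is, its value and $t_{i+1}$, then Lemma~\ref{lem:triples}(a) leaves at most two possibilities for $t_{i+1}'$. So there are at most $6|E_i|\mu$ such choices. Using \eqref{eq:k} we obtain
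\[
\sum_{(t_{i+1},t_{i+1}')}p^{\dim E_{i+1}-\dim E_i}\le p^2\mu^2+6\cdot4^{j-1}\mu\le3p^2\mu^2.
\]
Applying this $j$ times to \eqref{eq:moment} gives $\mathbb E[Y^j]\le(3p^2\mu^2)^j$. By Markov's inequality,
\[
\Pr\bigl[Y\ge3\lambda p^2\mu^2\bigr]\le\lambda^{-j}\le N^{-2}.
\]
Since $|\cT|<N^2$, some $U$ satisfies $Y<3\lambda p^2\mu^2$ for every $T\in\cT$.

Now $Y$ is the sum of $|T\cap C|^2$ over the cosets $C$ of $U\times U$. By the Cauchy--Schwarz inequality, $T$ meets at least $\mu^2/Y>p^{-2}/(3\lambda)$ of them. There are $p^{-2}$ cosets in total.
\end{proof}

\begin{lemma}\label{lem:testset}
Let $U$ be as in Lemma~\ref{lem:subspace}. There is a set $R\subseteq V$ with $0\in R$ and $|R|\le29n\lambda$ such that $S=R+U$ has the following property. For all $T\in\cT$ and all $\alpha,\beta\in V$ there is $(x,y)\in T$ with
\[
x\in\alpha+S,\qquad y\in\beta+S,\qquad x+y\in\alpha+\beta+S.
\]
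\end{lemma}

\begin{proof}
Let $M=\lceil9n\lambda\rceil$ and choose $(a_1,b_1),\dots,(a_M,b_M)\in V^2$ independently and uniformly. For fixed $T,\alpha,\beta$, the probability that $T$ meets none of the cosets $(\alpha+a_l,\beta+b_l)+U\times U$ is at most
\[
\Bigl(1-\frac1{3\lambda}\Bigr)^M\le e^{-3n}<N^{-4}.
\]
There are fewer than $N^4$ triples $(T,\alpha,\beta)$, so some choice works for all of them. Let $R$ consist of $0$ and all $a_l$, $b_l$ and $a_l+b_l$. Then $|R|\le3M+1\le29n\lambda$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{thm:reconstruct}
Let $F$ be an APN function on $\F_2^n$ and let $\mu$ be a positive integer. Then $F$ is determined in the class of all APN functions by a set of size at most
\[
\frac{2^{12}\,n^2\,2^{n+4\sqrt n}}{\sqrt\mu}+|Z_\mu(F)|.
\]
\end{theorem}

\begin{proof}
If $Z_\mu(F)=V$ or $\mu<4^j$, the bound is at least $N$ and there is nothing to prove. So we are in the situation of Notation~\ref{notation}. Take $S=R+U$ from Lemma~\ref{lem:testset} and put
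\[
X=Z_\mu(F)\cup(S+S)\cup\bigcup_{i=1}^n(e_i+S).
\]
Since $S+S=R+R+U$, it follows from \eqref{eq:k} that
\[
|X|-|Z_\mu(F)|\le(|R|^2+n|R|)\,2^k\le2^{10}n^2\lambda^2\cdot\frac{4\lambda^2N}{\sqrt\mu}.
\]
This is the claimed size.

Let $G$ be an APN function that agrees with $F$ on $X$. Call $\alpha\in V$ \emph{good} if $G=F$ on $\alpha+S$. We claim that
\begin{equation}\label{eq:rule}
\text{if $\alpha,\beta,\gamma$ are good, then }G(\alpha+\beta+\gamma)=F(\alpha+\beta+\gamma).
\end{equation}
Let $z=\alpha+\beta+\gamma$ and assume $w=G(z)\ne F(z)$. Then $z\notin Z_\mu(F)$, so $T_F(z,w)$ contains a member of $\cT$. By Lemma~\ref{lem:testset} there is $(x,y)\in T_F(z,w)$ with $x\in\alpha+S$, $y\in\beta+S$ and $x+y+z\in\gamma+S$. The functions $F$ and $G$ agree at these three points, which contradicts Lemma~\ref{lem:triples}(b). This proves \eqref{eq:rule}.

By the choice of $X$, every $e_i$ and every element of $S$ is good. In particular $0$ is good. Let $\alpha$ be good. For each $s\in S$, applying \eqref{eq:rule} to $\alpha,e_i,s$ shows that $G$ and $F$ agree at $\alpha+e_i+s$. Thus $\alpha+e_i$ is good. By induction every element of $V$ is good, and since $0\in S$ we conclude that $G=F$.
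\end{proof}

\begin{remark}
For $\mu$ close to $N$, the theorem gives a set of size $2^{n/2+o(n)}$. The exponent $n/2$ cannot be lowered by using Lemma~\ref{lem:triples}(b) alone. Indeed, the values of $F$ on a set $X$ rule out at most $|X|^2$ values at a new input, and $N-1$ values have to be ruled out.
\end{remark}

\section{The number of AB and plateaued APN functions}\label{sec:plateaued}

To apply Theorem~\ref{thm:reconstruct} we need lower bounds on $|T_F(z,w)|$. Part (a) of the next lemma is due to van Dam and Fon-Der-Flaass \cite{vDF}. To our knowledge, the estimate in part (b) is due to Mihaila and Thornburgh \cite{MT}. We include the short proof.

\begin{lemma}\label{lem:plateaued}
Let $F$ be a plateaued APN function and $w\ne F(z)$.
\begin{enumerate}[(a)]
\item If $F$ is AB, then $|T_F(z,w)|=N-2$.
\item If $n$ is even, then $|T_F(z,w)|\ge6(2^{n/2-1}-1)\ge2^{n/2}$.
\end{enumerate}
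\end{lemma}

\begin{proof}
Since $W_c(\alpha)^3=2^{n+k_c}W_c(\alpha)$, Fourier inversion gives
\[
\sum_{x,y}(-1)^{c\cdot(F(x)+F(y)+F(x+y+z))}
=\frac1N\sum_\alpha W_c(\alpha)^3(-1)^{\alpha\cdot z}
=2^{n+k_c}(-1)^{c\cdot F(z)}.
\]
Hence the number of pairs $(x,y)$ with $F(x)+F(y)+F(x+y+z)=F(z)+u$ equals $\sum_c(-1)^{c\cdot u}2^{k_c}$. For $u=0$ this number is $3N-2$. Adding this case to the case $u=w+F(z)$ and using $k_0=n$, we find
\begin{equation}\label{eq:T}
|T_F(z,w)|=2\sum_{c\in u^\perp\setminus\{0\}}\bigl(2^{k_c}-1\bigr).
\end{equation}
If $F$ is AB, each of the $N/2-1$ terms equals $1$, which gives (a).

Let $n$ be even. By Nyberg's theorem \cite{Nyberg}, a subspace of $V$ all of whose nonzero elements give bent components has dimension at most $n/2$. So the nonzero $c\in u^\perp$ with $k_c\ge2$ meet every subspace of $u^\perp$ of dimension $n/2+1$. By the Bose--Burton theorem \cite{BB}, a set of nonzero vectors of $\F_2^d$ that meets every subspace of dimension $t$ has at least $2^{d-t+1}-1$ elements. With $d=n-1$ and $t=n/2+1$, at least $2^{n/2-1}-1$ terms of \eqref{eq:T} are at least $3$. This gives (b), as $n\ge4$.
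\end{proof}

\begin{theorem}\label{thm:count}
\leavevmode
\begin{enumerate}[(a)]
\item Every AB function on $\F_2^n$ is determined in the class of all APN functions by at most $2^{13}n^22^{n/2+4\sqrt n}$ of its values. The number $A(n)$ of AB functions satisfies
\[
\log_2A(n)\le2^{14}\,n^3\,2^{n/2+4\sqrt n}.
\]
\item For even $n$, every plateaued APN function on $\F_2^n$ is determined in the class of all APN functions by at most $2^{12}n^22^{3n/4+4\sqrt n}$ of its values. The number $P(n)$ of plateaued APN functions satisfies
\[
\log_2P(n)\le2^{13}\,n^3\,2^{3n/4+4\sqrt n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:plateaued}, the set $Z_\mu(F)$ is empty for $\mu=N/2$ in case (a), and for $\mu=2^{n/2}$ in case (b). Apply Theorem~\ref{thm:reconstruct} and Lemma~\ref{lem:count}.
\end{proof}

For odd $n$ all $k_c$ are at least $1$, so \eqref{eq:T} gives $|T_F(z,w)|\ge N-2$ for every plateaued APN function. The bounds of part (a) thus cover all plateaued APN functions in odd dimension.

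Theorem~\ref{thm:reconstruct} also identifies the only way in which there could be as many as $2^{\Omega(2^n)}$ APN functions.

\begin{corollary}\label{cor:all}
Let $\mu=\lceil n^82^{8\sqrt n}\rceil$. The number of APN functions $F$ on $\F_2^n$ with $|Z_\mu(F)|\le2^n/n^2$ is at most $2^{O(2^n/n)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:reconstruct}, each such function is determined by at most $(2^{12}+1)N/n^2$ values. Apply Lemma~\ref{lem:count}.
\end{proof}

An APN function outside this class has many inputs $z$ at which some $|T_F(z,w)|$ is only $2^{O(\sqrt n)}$, although the average is $2^n-2$. We do not know whether such functions exist for large $n$.

\section{Crooked functions}\label{sec:crooked}

For a crooked function, the image of a derivative can be recognized from $O(n)$ of its elements. This leads to bounds that are polynomial in $n$.

\begin{notation}
The following notation is used in this section.
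\begin{itemize}
\item $n$ is odd and $F\colon V\to V$ is crooked.
\item For $a\ne0$, $\pi(a)$ is the nonzero vector orthogonal to the direction of the affine hyperplane $D_aF(V)$. We put $\pi(0)=0$.
\item $\cL$ is the vector space of all functions $G\colon V\to V$ such that
\begin{equation}\label{eq:L}
\pi(x+y)\cdot\bigl(G(x)+G(y)\bigr)=0\qquad\text{for all }x,y\in V.
\end{equation}
\end{itemize}
\end{notation}

The following facts are well known, see \cite{BF,Kyureghyan}.

\begin{lemma}\label{lem:pi}
For $a,c\ne0$, the function $c\cdot D_aF$ is constant if $c=\pi(a)$ and balanced otherwise. The map $\pi$ is a permutation of $V$.
\end{lemma}

\begin{proof}
The first claim holds because $D_aF$ is $2$-to-$1$ onto an affine hyperplane. If some $c\ne0$ were not a value of $\pi$, all derivatives of $c\cdot F$ in nonzero directions would be balanced. Then $W_c(0)^2=2^n$, which is impossible for odd $n$.
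\end{proof}

\subsection{The algebraic degree}

All derivatives of $F$ solve the linear system \eqref{eq:L}. We show that this system has few solutions.

\begin{lemma}\label{lem:dim}
We have $\dim\cL\le n(n+1)$.
\end{lemma}

\begin{proof}
First we show that a nonzero $G\in\cL$ has at most $N/2$ zeros. Let $G(y)=u\ne0$. Every zero $x$ of $G$ satisfies $\pi(x+y)\cdot u=0$ by \eqref{eq:L}. As $\pi$ is a permutation, exactly $N/2$ points $x$ have this property.

Now choose $t_0,\dots,t_n\in V$ independently and uniformly. For fixed $x$, the vectors $\pi(x+t_i)$ are independent and uniform. They lie in a common linear hyperplane with probability at most $(2^n-1)2^{-n-1}<1/2$. So we can fix $t_0,\dots,t_n$ such that $\pi(x+t_0),\dots,\pi(x+t_n)$ span $V$ for more than $N/2$ points $x$.

Suppose that $G\in\cL$ vanishes at $t_0,\dots,t_n$. By \eqref{eq:L}, the vector $G(x)$ is orthogonal to every $\pi(x+t_i)$. Hence $G$ has more than $N/2$ zeros, and $G=0$. Evaluation at $t_0,\dots,t_n$ is therefore an injective linear map from $\cL$ to $V^{n+1}$.
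\end{proof}

\begin{theorem}\label{thm:degree}
A crooked function on $\F_2^n$, $n$ odd, has algebraic degree at most
\[
\log_2(n^2+n+1).
\]
\end{theorem}

\begin{proof}
Let $F$ have degree $d$. After renumbering the variables, we may assume that $x_1\cdots x_d$ occurs in its algebraic normal form. For $I\subseteq[d]=\{1,\dots,d\}$, let $D_I$ be the composition of the operators $D_{e_i}$ with $i\in I$. Then $D_{[d]}F$ is a nonzero constant.

Since $\pi(a)\cdot D_aF$ is constant for every $a$, we have $\pi(a)\cdot D_aD_tF=0$ for all $a$ and $t$. That is, $D_tF\in\cL$. The space $\cL$ is invariant under translations of the argument, so $D_IF\in\cL$ for every nonempty $I$.

These $2^d-1$ functions are linearly independent. To see this, suppose that $\sum_{I\in\mathcal I}D_IF=0$ for a nonempty family $\mathcal I$, and let $I_0\in\mathcal I$ be minimal under inclusion. Every other $I\in\mathcal I$ has an element outside $I_0$, and $D_{e_i}D_{e_i}=0$. Applying $D_{[d]\setminus I_0}$ to the sum therefore gives $D_{[d]}F=0$, a contradiction. Now Lemma~\ref{lem:dim} yields $2^d-1\le n(n+1)$.
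\end{proof}

\subsection{The number of crooked functions}

\begin{theorem}\label{thm:crookedcount}
Let $n$ be odd. Every crooked function on $\F_2^n$ is determined in the class of crooked functions by at most $130n^3$ of its values. There are at most $2^{260n^4}$ crooked functions on $\F_2^n$.
\end{theorem}

\begin{proof}
Let $R$ consist of $0$ and of $3n+1$ independent uniform points of $V$. We require two properties.
\begin{enumerate}[(i)]
\item For all $y\in V$, all $a\ne0$ and all $c\notin\{0,\pi(a)\}$, the function $c\cdot D_aF$ is not constant on $y+R$.
\item For all $y\in V$ and all $u\ne0$, there is $a\in y+R$ with $\pi(a)\cdot u=1$.
\end{enumerate}
By Lemma~\ref{lem:pi}, each single instance of (i) or (ii) fails with probability at most $2^{-3n-1}$. There are fewer than $N^3+N^2<2^{3n+1}$ instances, so we can fix a set $R$ with both properties. Put
\[
X=(R+R+R)\cup\bigcup_{i=1}^n(e_i+R).
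\]
Then $|X|\le(3n+2)^3+n(3n+2)\le130n^3$.

Let $G$ be a crooked function that agrees with $F$ on $X$. This time, call $z$ \emph{good} if $G=F$ on $z+R+R$. Since $0\in R$, the point $0$ is good. We assume that $z$ is good and show that $z+e_i$ is good.

Let $a=z+e_i+r$ with $r\in R$, and suppose that $a\ne0$. For $x=e_i+r'$ with $r'\in R$, we have $x\in X$ and $x+a\in z+R+R$. So $D_aG=D_aF$ on $e_i+R$. As $G$ is crooked, $c\cdot D_aG$ is constant on $V$ for some $c\ne0$. Then $c\cdot D_aF$ is constant on $e_i+R$, and (i) forces $c=\pi(a)$. The two constants agree, and therefore
\begin{equation}\label{eq:same}
\pi(a)\cdot D_aG(y)=\pi(a)\cdot D_aF(y)\qquad\text{for all }y\in V\text{ and }a\in z+e_i+R.
\end{equation}
For $a=0$ this equation is trivial.

Now let $y\in z+e_i+R+R$. For every $a\in z+e_i+R$ we have $y+a\in R+R+R$, so $G(y+a)=F(y+a)$. Then \eqref{eq:same} reads $\pi(a)\cdot(G(y)+F(y))=0$, and (ii) gives $G(y)=F(y)$. Thus $z+e_i$ is good.

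By induction all points are good, so $G=F$. The count follows from Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}
Both theorems of this section rely on $\pi$ being a permutation. This fails for even $n$, so our proofs do not apply there.
\end{remark}

\end{document}
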